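\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{qtheorem}{Theorem}
\newtheorem*{qproblem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{{\omega_1}}
\newcommand{\oot}{{\omega_2}}
\newcommand{\nar}{\nrightarrow}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hcal}{{\mathcal H}}
\newcommand{\pcal}{{\mathcal P}}
\newcommand{\qcal}{{\mathcal Q}}
\newcommand{\ucal}{{\mathcal U}}
\newcommand{\force}{\Vdash}

\begin{document}

\title[Rainbow triangles in strong colourings]
{Rainbow triangles in strong colourings and forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
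Erd\H os asked whether a colouring establishing $\oo\nar[\oo]^2_3$ must
have a rainbow triangle, and Shelah gave a counterexample from CH. We
prove that under PFA the answer is yes. More generally, PFA implies that
a colouring establishing $\oo\nar[\oo]^2_k$, $2\le k<\omega$, has a finite
set of at least two points on which each of the $k$ colours forms a
connected graph.

We also prove that Martin's Axiom is not enough. Under GCH there are a
colouring $f$ without rainbow triangles and two c.c.c.\ posets such that
after the first one $f$ c.c.c.-indestructibly establishes
$\oo\nar[\oo]^2_\omega$, while after the second one $\oo$ is covered by
countably many $f$-monochromatic sets. So, if PFA is consistent, the
question of Erd\H os is independent of ZFC $+$ MA $+$ $2^\omega=\oot$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os raised the following question, which is Problem 68 in the list
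\cite{EH} and the starting point of Hajnal's paper \cite{H}.

\begin{qproblem}
Assume that $c:[\oo]^2\to 3$ establishes $\oo\nar[\oo]^2_3$. Must $c$ have
a rainbow triangle?
\end{qproblem}

Here $c:[\oo]^2\to\gamma$ \emph{establishes} $\oo\nar[\oo]^2_\gamma$ iff
$c''[X]^2=\gamma$ for every uncountable $X\subset\oo$. A set is
\emph{rainbow} iff $c$ is one-to-one on its pairs, and a \emph{triangle}
is a set of size three.

The answer is positive if one assumes more about $c$. For instance,
Hajnal proved the following.

\begin{qtheorem}[\cite{H}]
If $c:[\oo]^2\to\omega$ takes every value between any two disjoint
uncountable sets, then $c$ has an infinite rainbow set.
\end{qtheorem}

In the other direction, Shelah found a consistent counterexample.

\begin{qtheorem}[\cite{Sh1}]
If CH holds, then some colouring without rainbow triangles establishes
$\oo\nar[\oo]^2_\omega$.
\end{qtheorem}

Chen, Garti and Weinert \cite{CGW} showed that a Luzin set can replace CH
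here. Since Todorcevic \cite{T1} proved $\oo\nar[\oo]^2_{\oo}$ in ZFC, one
may expect that Shelah's example needs no extra hypothesis either. As far
as we know, this has remained open. We show that an extra hypothesis is
needed.

\begin{theorem}\label{tm:pfa}
Assume PFA. If a colouring of $[\oo]^2$ with finitely many colours has no
rainbow triangle, then it takes at most two values on the pairs of some
uncountable set. Consequently, for $3\le\gamma\le\oo$, every colouring
establishing $\oo\nar[\oo]^2_\gamma$ has a rainbow triangle.
\end{theorem}

This follows from the more general theorem \ref{tm:cut}. The proof
combines Gallai's theorem on finite colourings with the Open Colouring
Axiom and Moore's basis theorem for linear orders.

Martin's Axiom with $2^\omega>\oo$ excludes Luzin sets, so the next
question is whether it already gives the positive answer. A colouring
\emph{c.c.c.-indestructibly} establishes a negative relation iff it
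establishes that relation in every c.c.c.\ extension. Soukup
\cite[Theorem 1.1]{So2} constructed a bounded colouring which one c.c.c.\
poset makes an indestructible counterexample to a rainbow Ramsey relation,
and another one trivializes. We prove a theorem of the same form for the
problem of Erd\H os.

\begin{theorem}\label{tm:ma}
Assume GCH. There are a colouring $f:[\oo]^2\to\omega$ without rainbow
triangles and c.c.c.\ posets $\pcal$ and $\qcal$ of size at most $\oot$
such that
\begin{enumerate}[\rm(a)]
\item in $V^{\pcal}$, $f$ c.c.c.-indestructibly establishes
$\oo\nar[\oo]^2_\omega$,
\item in $V^{\qcal}$, $\oo$ is covered by countably many $f$-monochromatic
sets.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:indep}
If ZFC is consistent, then a negative answer to the problem of Erd\H os is
consistent with MA and an arbitrarily large continuum. If ZFC $+$ PFA is
consistent, then the problem is independent of
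ZFC $+$ MA $+$ $2^\omega=\oot$.
\end{corollary}

The plan of the proof of theorem \ref{tm:ma} comes from \cite{So2}, and it
goes back to Abraham and Todorcevic \cite{AT} and to \cite{So1}. One builds
a sufficiently generic colouring from CH, and then one adds an uncountable
antichain to every poset which threatens to destroy it. As in \cite{So2},
we obtain the chain condition by separating points with chains of
elementary submodels.

There is an additional difficulty here: the antichains needed for
different colours can contradict each other. So, instead of applying the
Black Box Theorem used in \cite{So2}, we choose the antichains in such a
way that finitely many of them eventually form a forest. A related
restriction on overlapping families of finite sets occurs in Peng's thin
Kurepa families \cite{P}.

The known consistency proofs of PFA, and of Moore's theorem, use large
cardinals. We do not know whether the positive answer needs them.

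\section{On a problem of Erd\H os}

A \emph{cut} of a set $F$ is a partition of $F$ into two non-empty parts.
The \emph{colours of the cut} are the colours of the pairs which meet both
parts.

\begin{theorem}\label{tm:cut}
Assume PFA. Let $k,m<\omega$ and $c:[\oo]^2\to k$. If every finite
$F\subset\oo$ with $|F|\ge2$ has a cut with at most $m$ colours, then
$|c''[X]^2|\le m$ for some uncountable $X\subset\oo$.
\end{theorem}

We will use three known results. The first one is Gallai's theorem, in a
weak form.

\begin{qtheorem}[\cite{Ga}, see also \cite{GS}]
If the pairs of a finite set $F$, $|F|\ge2$, are coloured without rainbow
triangles, then $F$ has a cut with at most two colours.
\end{qtheorem}

The second one is a consequence of the Open Colouring Axiom.

\begin{qtheorem}[\cite{ARS}, {\cite[Chapter 8]{T2}}]
Assume PFA. If $Y$ is an uncountable separable metrizable space and
$d:[Y]^2\to2$ is continuous, then there is an uncountable
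$d$-monochromatic set.
\end{qtheorem}

An uncountable linear order $C$ is a \emph{Countryman line} iff
$C\times C$, ordered coordinatewise, is the union of countably many
chains. Such orders exist in ZFC by \cite{Sh2}. We write $C^*$ for the
reverse of $C$. The third result is Moore's basis theorem.

\begin{qtheorem}[\cite{M}]
Assume PFA and let $C$ be a Countryman line. Every uncountable linear
order contains a copy of $\oo$, of $\omega_1^*$, of an uncountable set of
reals, of $C$, or of $C^*$.
\end{qtheorem}

The next notion imitates the splitting levels in a binary tree.

\begin{definition}
Let $X$ be a set and let $L$ be a linear order.
\begin{enumerate}[(a)]
\item A function $\rho:[X]^2\to L$ is a \emph{valuation} iff in every
triangle the least value of $\rho$ is taken on exactly two pairs. The
common point of these two pairs is the \emph{outer point} of the triangle.
\item A linear order $\prec$ of $X$ is \emph{compatible} with $\rho$ iff
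the outer point of a triangle is never its $\prec$-middle point.
\item A colouring $d$ of $[X]^2$ is \emph{$\rho$-invariant} iff pairs with
the same $\rho$-value have the same $d$-colour.
\end{enumerate}
\end{definition}

If $\prec$ is compatible with $\rho$, then so is its reverse, and
\begin{equation}\label{eq:min}\tag{$*$}
x\prec y\prec z\quad\text{implies}\quad
\rho(x,z)=\min\{\rho(x,y),\rho(y,z)\}.
\end{equation}

\begin{lemma}\label{lm:val}
Let $c$ be as in theorem \ref{tm:cut}. Then there are a valuation $\rho$
on $\oo$, a compatible order $\prec$, and a $\rho$-invariant colouring
$d:[\oo]^2\to[k]^{\le m}$ such that $c(x,y)\in d(x,y)$ for all $x\ne y$.
\end{lemma}

\begin{proof}
First we find such objects $\rho_F$, $\prec_F$, $d_F$ on each finite
$F\subset\oo$, with $L=\omega$, by induction on $|F|$. If $|F|\le1$, there
is nothing to do. Otherwise take a cut $F=F_0\cup F_1$ whose set $S$ of
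colours has size at most $m$. Let $\prec_F$ extend $\prec_{F_0}$ and
$\prec_{F_1}$ by putting $F_0$ before $F_1$. On $[F_i]^2$ let
\[
\rho_F=2\rho_{F_i}+i+1\quad\text{and}\quad d_F=d_{F_i}.
\]
On the pairs which meet both parts let $\rho_F=0$ and $d_F=S$. If a
triangle meets both parts, then the point which is alone in its part is
outer, and it is not in the middle. The three kinds of pairs get disjoint
sets of $\rho_F$-values, so $d_F$ is $\rho_F$-invariant.

Now let $\ucal$ be an ultrafilter on $[\oo]^{<\omega}$ which contains
$\{F:x\in F\}$ for every $x<\oo$. Let $L$ be the ultrapower of $\omega$ by
$\ucal$, and let $\rho(x,y)$ be the class of $F\mapsto\rho_F(x,y)$. Let
$\prec$ and $d$ be the $\ucal$-limits of the $\prec_F$ and the $d_F$; the
second limit exists because $[k]^{\le m}$ is finite. Each requirement
concerns at most four points at a time, so it passes to the limit.
\end{proof}

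When $\rho$ comes from the meets in an Aronszajn tree, the next lemma is
the colouring axiom for trees of Abraham and Shelah. The connection of
that axiom with the basis problem, through a second lexicographic order,
is known, see \cite{AS} and \cite{M}. We use the same device.

\begin{lemma}\label{lm:hom}
Assume PFA. Let $\rho$ be a valuation on an uncountable set $X$ which has
a compatible order $\prec$. Then every $\rho$-invariant colouring $d$ with
finitely many colours has an uncountable monochromatic set.
\end{lemma}

\begin{proof}
The assumptions are inherited by uncountable subsets of $X$ and are
preserved when colours are merged. So, by induction on the number of
colours, it is enough to consider $d:[X]^2\to2$. Assume on the contrary
that there is no uncountable $d$-monochromatic set.

\smallskip
\noindent{\bf Claim 1:} \emph{For each $q\in X$ the set
$\{\rho(q,x):x\ne q\}$ is countable.}

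Otherwise there is an uncountable $Y\subset X\setminus\{q\}$ on which
$\rho(q,\cdot)$ is one-to-one and $d(q,\cdot)$ is constant. If
$\{x,y\}\in[Y]^2$, then $q$ is not the outer point of $\{q,x,y\}$, so
$\rho(x,y)$ equals $\rho(q,x)$ or $\rho(q,y)$. By invariance, $Y$ is
monochromatic.

\smallskip
\noindent{\bf Claim 2:} \emph{No order compatible with $\rho$ contains a
copy of $\oo$ or of $\omega_1^*$.}

As we can reverse the order, suppose that
$\langle y_\alpha:\alpha<\oo\rangle$ is increasing. By \eqref{eq:min}, for
fixed $\alpha$ the value $\rho(y_\alpha,y_\beta)$ is non-increasing in
$\beta>\alpha$. By Claim 1 it is eventually constant. Hence there are
$i_\alpha<2$ and $\alpha<\alpha^*<\oo$ with $d(y_\alpha,y_\beta)=i_\alpha$
for all $\beta\ge\alpha^*$. Choose an uncountable $I\subset\oo$ on which
$i_\alpha$ is constant, such that $\alpha^*\le\beta$ whenever
$\alpha<\beta$ are in $I$. Then $\{y_\alpha:\alpha\in I\}$ is
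monochromatic.

\smallskip
\noindent{\bf Claim 3:} \emph{No order compatible with $\rho$ contains a
copy of an uncountable set of reals.}

Suppose that $Z\subset X$ is such a copy, and identify it with a set of
reals. Let $D$ be a countable dense subset of $Z$, and let $Y$ consist of
those points of $Z\setminus D$ which are limits of $Z$ from both sides.
Then $Y$ is uncountable, and between any two points of $Y$ there is a
point of $D$.

For $y\in Y$ and $q\in D$ let $\tau_y(q)$ record the value $\rho(q,y)$ and
whether $q<y$. By Claim 1, $y\mapsto\tau_y$ is an injection of $Y$ into a
countable product of countable discrete spaces. Give $Y$ the induced
topology, which is separable and metrizable.

Let $x<y$ be in $Y$, and pick $q\in D$ between them. If
$\tau_{x'}(q)=\tau_x(q)$ and $\tau_{y'}(q)=\tau_y(q)$, then $x'<q<y'$, and
\eqref{eq:min} gives $\rho(x',y')=\rho(x,y)$. So $d(x',y')=d(x,y)$. Thus
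$d$ is continuous on $[Y]^2$, and the Open Colouring Axiom gives an
uncountable monochromatic set. This proves Claim 3.

\smallskip
Define a relation $\prec'$ on $X$ as follows. It agrees with $\prec$ on
the pairs of colour $0$, and it is opposite to $\prec$ on the pairs of
colour $1$. Consider a triangle $\{x,y,z\}$ with outer point $z$. In
$\prec$ the point $z$ is before both other points or after both of them,
and $d(x,z)=d(y,z)$ by invariance. So the same is true of $z$ in $\prec'$.
Hence $\prec'$ has no $3$-cycles, and it is a linear order compatible with
$\rho$.

Fix a Countryman line $C$. By Claims 2 and 3 and Moore's theorem, there
are an uncountable $Y\subset X$ and an injection $e:Y\to C$ which
preserves or reverses $\prec$. Applying the same to
$\langle Y,\prec'\rangle$, we get an uncountable $Z\subset Y$ and an
injection $e':Z\to C$ which preserves or reverses $\prec'$. There is an
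uncountable $W\subset Z$ such that
$\{\langle e(z),e'(z)\rangle:z\in W\}$ is a chain in $C\times C$. So $e$
and $e'$ induce the same order on $W$. Therefore $\prec$ and $\prec'$
either coincide on $W$ or are opposite on $W$. In both cases $W$ is
$d$-monochromatic, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:cut}]
Take $\rho$, $\prec$ and $d$ from lemma \ref{lm:val}. By lemma
\ref{lm:hom}, $d$ has a constant value $S\in[k]^{\le m}$ on the pairs of
an uncountable set $X$. Then $c''[X]^2\subset S$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:pfa}]
By Gallai's theorem, the first statement is the case $m=2$ of theorem
\ref{tm:cut}. Suppose that $\gamma\ge3$ and that $c$ establishes
$\oo\nar[\oo]^2_\gamma$. Then $\min\{c,2\}$ takes three values on every
uncountable set, so it has a rainbow triangle. This triangle is rainbow
for $c$ as well.
\end{proof}

\begin{corollary}\label{cor:conn}
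Assume PFA. If $2\le k<\omega$ and $c$ establishes $\oo\nar[\oo]^2_k$,
then there is a finite $F\subset\oo$, $|F|\ge2$, such that for each $i<k$
the graph $\langle F,[F]^2\cap c^{-1}\{i\}\rangle$ is connected.
\end{corollary}

\begin{proof}
By theorem \ref{tm:cut} with $m=k-1$, there is a finite $F$, $|F|\ge2$,
all of whose cuts have all $k$ colours.
\end{proof}

Theorem \ref{tm:pfa} cannot be improved to give the conclusion of Hajnal's
theorem quoted in the introduction. For distinct $x,y\in2^\omega$ let
$\Delta(x,y)=\min\{n:x(n)\ne y(n)\}$.

\begin{proposition}
In ZFC, some colouring establishing $\oo\nar[\oo]^2_\omega$ has no
infinite rainbow set.
\end{proposition}

\begin{proof}
Let $g$ establish $\oo\nar[\oo]^2_\omega$, by \cite{T1}. Fix distinct
$x_\alpha\in2^\omega$ for $\alpha<\oo$, and put
$c(\alpha,\beta)=\min\{g(\alpha,\beta),\Delta(x_\alpha,x_\beta)\}$. Given
$k<\omega$, every uncountable set has an uncountable subset on which
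$x_\alpha\restriction k$ is constant. On that subset $g$ takes the value
$k$, and hence so does $c$.

Let $A\subset\oo$ be infinite, and let $n$ be the least value of $\Delta$
on $\{x_\alpha:\alpha\in A\}$. For some $\alpha\in A$ there are infinitely
many $\beta\in A$ with $\Delta(x_\alpha,x_\beta)=n$. For all of them
$c(\alpha,\beta)\le n$, so $A$ is not rainbow.
\end{proof}

We do not know whether PFA implies that every colouring establishing
$\oo\nar[\oo]^2_\omega$ has a rainbow set of size four.

\section{Indestructible colourings without rainbow triangles}

For $a\in[\oo]^n$ we write $a(0)<\dots<a(n-1)$ for the elements of $a$.

\begin{definition}
A colouring $f:[\oo]^2\to\omega$ is \emph{flexible} iff for every
$0<n<\omega$, every $g:n\to\omega$ and every sequence
$\langle a_\nu:\nu<\oo\rangle$ of pairwise disjoint members of $[\oo]^n$
there are $\nu<\mu<\oo$ such that
\begin{enumerate}[(F1)]
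\item $f(a_\nu(l),a_\mu(l))=g(l)$ for $l<n$,
\item $f(a_\nu(l),a_\mu(m))=f(a_\nu(l),a_\nu(m))$ for distinct $l,m<n$.
\end{enumerate}
\end{definition}

Taking $n=1$, we see that a flexible colouring establishes
$\oo\nar[\oo]^2_\omega$. The following construction is a
finite-dimensional version of the usual construction of a Luzin set;
compare \cite{Sh1} and \cite{CGW}.

\begin{lemma}\label{lm:ch}
If CH holds, then there is a flexible colouring $f$ such that every finite
set of size at least two has a cut with only one colour. In particular,
$f$ has no rainbow triangle.
\end{lemma}

\begin{proof}
Let $\chi$ be a large regular cardinal. Using CH, choose an increasing
chain $\langle N_\alpha:\alpha<\oo\rangle$ of countable elementary
submodels of $H_\chi$ and points $x_\alpha\in2^\omega$ such that
\begin{enumerate}[(i)]
\item every closed subset of every $(2^\omega)^n$ belongs to some
$N_\alpha$,
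\item $x_\alpha\in N_{\alpha+1}$, and $x_\alpha$ lies in no meagre set
belonging to $N_\alpha$.
\end{enumerate}
The $x_\alpha$ are distinct. Fix $h:\omega\to\omega$ which takes every
value infinitely often, and put
\[
f(\alpha,\beta)=h(\Delta(x_\alpha,x_\beta)).
\]
Given a finite $F$, $|F|\ge2$, divide it according to the first digit at
which the $x_\alpha$, $\alpha\in F$, do not all agree. This cut has only
one colour.

For $a\in[\oo]^n$ write $x_a=\langle x_{a(l)}:l<n\rangle$.

\smallskip
\noindent{\bf Claim:} \emph{If $K\in N_\alpha$ is meagre in $(2^\omega)^n$
and $a\in[\oo\setminus\alpha]^n$, then $x_a\notin K$.}

For $n=1$ this is (ii). If $n>1$, then by the Kuratowski--Ulam theorem the
set of those $y\in2^\omega$ for which the section $K_y$ is not meagre is
itself meagre, and it belongs to $N_\alpha$. So $K_{x_{a(0)}}$ is meagre.
This section belongs to $N_{a(0)+1}$, and the claim follows by induction.

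\smallskip
Now let $g$ and $\langle a_\nu:\nu<\oo\rangle$ be given. After thinning
out, there are pairwise incomparable $t_l\in2^{<\omega}$, $l<n$, such that
$t_l\subset x_{a_\nu(l)}$ for all $\nu$. Then (F2) holds for all
$\nu\ne\mu$.

Let $K$ be the closure of $\{x_{a_\nu}:\nu<\oo\}$. By (i) and the claim,
$K$ is not meagre, so it contains a basic open box $\prod_{l<n}[s_l]$.
Extending the $s_l$, we can assume that $h(|s_l|)=g(l)$. Each of the boxes
$\prod_{l<n}[s_l{}^\frown0]$ and $\prod_{l<n}[s_l{}^\frown1]$ contains
some $x_{a_\nu}$, and the two indices obtained satisfy (F1).
\end{proof}

\begin{theorem}\label{tm:pos}
If $2^{\oo}=\oot$ and $f$ is flexible, then there is a c.c.c.\ poset
$\pcal$ of size $\oot$ which forces that $f$ c.c.c.-indestructibly
establishes $\oo\nar[\oo]^2_\omega$.
\end{theorem}

\begin{theorem}\label{tm:neg}
If $f$ is flexible, then there is a c.c.c.\ poset $\qcal$ of size $\oo$
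which forces that $\oo$ is the union of countably many $f$-monochromatic
sets.
\end{theorem}

\begin{proof}[Proof of theorem \ref{tm:neg}]
Let $\qcal$ consist of the finite partial functions $z$ from $\oo$ to
$\omega$ such that $f(\alpha,\beta)=0$ whenever $\alpha\ne\beta$ and
$z(\alpha)=z(\beta)$. The order is reverse inclusion. Any $\alpha$ can be
added to the domain of a condition with a new value, so the generic
function gives the required partition.

Let $z_\nu$, $\nu<\oo$, be distinct conditions. We can assume that their
domains form a $\Delta$-system with kernel $d$, that they agree on $d$,
that the sets $a_\nu=\dom z_\nu\setminus d$ have the same size $n>0$, and
that $z_\nu(a_\nu(l))$ depends only on $l$. Apply flexibility with $g$
constantly $0$. For the resulting $\nu<\mu$, (F1) and (F2) show that
$z_\nu\cup z_\mu\in\qcal$.
\end{proof}

The proof of theorem \ref{tm:pos} needs some preparation. To keep a colour
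$k$ we cannot add an uncountable set which is monochromatic in $k$, since
it would omit all other colours. Instead we add uncountably many pairs
$\langle u_\xi,v_\xi\rangle$ such that any two of them show the colour $k$
in the first or in the second coordinate. One family of pairs cannot serve
three different colours in this way. So the families used at different
stages have to be kept apart, and this is the purpose of the next
definition.

\begin{definition}\label{df:lay}
\begin{enumerate}[(a)]
\item A \emph{matching} is a sequence
$M=\langle\langle u_\xi,v_\xi\rangle:\xi<\oo\rangle$ of pairs of countable
ordinals such that $u_\xi<v_\xi<u_\eta$ for $\xi<\eta$. The $u_\xi$ and
the $v_\xi$ are the \emph{points} of $M$. Note that $\xi\le u_\xi$.
\item A set $C\subset\oo$ \emph{separates} $\alpha<\beta$ iff
$\alpha<\delta\le\beta$ for some $\delta\in C$.
\item A sequence $\langle\langle M_i,C_i\rangle:i<\gamma\rangle$, where
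$M_i=\langle\langle u^i_\xi,v^i_\xi\rangle:\xi<\oo\rangle$ is a matching
and $C_i\subset\oo$, is \emph{layered} iff
\begin{enumerate}[(L1)]
\item $C_i$ separates any two distinct points of $M_i$,
\item if $j<i$, then $C_i$ separates $u^j_\xi$ and $v^j_\xi$ for only
countably many $\xi$.
\end{enumerate}
\item A \emph{c.c.c.\ family} is an uncountable
$\hcal\subset[\oo]^{<\omega}$, closed under subsets, such that every
uncountable subfamily has two distinct members whose union is in $\hcal$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:ext}
Let $\gamma<\oot$, let $\langle\langle M_i,C_i\rangle:i<\gamma\rangle$ be
layered, and let $\hcal$ be a c.c.c.\ family. Then the sequence has a
layered extension by a term $\langle M_\gamma,C_\gamma\rangle$ such that
$\{u^\gamma_\xi,v^\gamma_\xi\}\in\hcal$ for all $\xi$.
\end{lemma}

\begin{proof}
Since $|\gamma|\le\oo$, there is an increasing chain
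$\langle N_\alpha:\alpha<\oo\rangle$ of countable elementary submodels of
some large $H_\chi$ such that $N_\alpha\in N_{\alpha+1}$ and each $M_j$
belongs to some $N_\alpha$. Put $\delta_\alpha=N_\alpha\cap\oo$ and
$C_\gamma=\{\delta_\alpha:\alpha<\oo\}$.

Assume that $M_j\in N_\alpha$ and $\xi\ge\delta_\alpha$. If
$u^j_\xi<\delta_\beta$, then $\beta>\alpha$ and $M_j,\xi\in N_\beta$, so
$v^j_\xi<\delta_\beta$. Thus $C_\gamma$ does not separate $u^j_\xi$ and
$v^j_\xi$, and (L2) holds.

Choose an uncountable $X\subset\bigcup\hcal$ any two points of which are
separated by $C_\gamma$. For each $\theta<\oo$ the singletons from
$X\setminus\theta$ form an uncountable subfamily of $\hcal$, so some
two-element subset of $X\setminus\theta$ is in $\hcal$. Hence we can
choose the pairs of $M_\gamma$ from $\hcal\cap[X]^2$ by recursion.
\end{proof}

\begin{lemma}\label{lm:forest}
Let $\langle\langle M_i,C_i\rangle:i<\gamma\rangle$ be layered, let
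$s\subset\gamma$ be finite, and let $\theta<\oo$. Assume that $C_i$ does
not separate $u^j_\xi$ and $v^j_\xi$ whenever $j<i$ are in $s$ and
$\xi\ge\theta$. Then for every finite
$E\subset s\times(\oo\setminus\theta)$ there is a one-to-one function
$\sigma$ on $E$ with $\sigma(i,\xi)\in\{u^i_\xi,v^i_\xi\}$.
\end{lemma}

\begin{proof}
Form a finite multigraph which has, for each $\langle i,\xi\rangle\in E$,
an edge with label $i$ joining $u^i_\xi$ and $v^i_\xi$. Suppose that it
contains a cycle, possibly one made of two parallel edges. Let $i$ be the
largest label on the cycle. Distinct edges with label $i$ are disjoint.
So, after deleting these edges from the cycle, we find a path which joins
two distinct points of $M_i$ and uses only labels below $i$. The set $C_i$
separates the ends of no edge of this path. Therefore it does not separate
the ends of the path, which contradicts (L1).

So the multigraph is a forest. Pick a root in each component, and let
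$\sigma$ assign to each edge its end which is farther from the root.
\end{proof}

Fix a flexible colouring $f$. For a matching $M$ and $k<\omega$ let
$Q(M,k)$ be the set of finite partial functions $z$ from $\oo$ to $\omega$
such that
\begin{equation}\label{eq:Q}\tag{$\circ$}
k\in\{f(u_\xi,u_\eta),f(v_\xi,v_\eta)\}
\quad\text{whenever $\xi\ne\eta$ and $z(\xi)=z(\eta)$,}
\end{equation}
ordered by reverse inclusion. Its generic function is defined on the whole
of $\oo$.

\begin{lemma}\label{lm:ccc}
Let $\gamma\le\oot$, and let $P_\gamma$ be a finite support iteration
whose $i$th iterand is $Q(\dot M_i,k_i)$, where $k_i<\omega$. Assume that
for each $i<\gamma$ the objects $\dot M_i,\dot C_i$ are $P_i$-names and
$P_i$ forces that $\langle\langle\dot M_j,\dot C_j\rangle:j\le i\rangle$
is layered. Then $P_\gamma$ is c.c.c.
\end{lemma}

\begin{proof}
By induction, we can assume that $P_i$ is c.c.c.\ for all $i<\gamma$.

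Call $p\in P_\gamma$ \emph{determined} iff for each $i\in\supp p$ the
coordinate $p(i)$ is the canonical name of a finite function, and
$p\restriction i$ decides $\dot u^i_\xi$ and $\dot v^i_\xi$ for all
$\xi\in\dom p(i)$. We denote the decided values by $u^i_\xi[p]$ and
$v^i_\xi[p]$. Induction on the maximum of the support shows that the
determined conditions are dense. Since $f\in V$, each $p(i)$ satisfies
\eqref{eq:Q} with $k=k_i$ for the decided values.

Let $p_\nu$, $\nu<\oo$, be determined conditions. We can assume that their
supports form a $\Delta$-system with kernel $s$. For $i\in s$ the poset
$P_i$ is c.c.c. So, by (L2), there is $\theta<\oo$ such that for all $j<i$
in $s$ and all $\xi\ge\theta$ it is forced that $\dot C_i$ does not
separate $\dot u^j_\xi$ and $\dot v^j_\xi$. By thinning out further, we
can assume the following.
\begin{enumerate}[(1)]
\item For $i\in s$ the sets $\dom p_\nu(i)$ form a $\Delta$-system with
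kernel $d_i$, the functions $p_\nu(i)$ agree on $d_i$, and the sets
$e_{\nu,i}=\dom p_\nu(i)\setminus d_i$ are disjoint from $\theta$.
\item The sets
\[
a_\nu=\{u^i_\xi[p_\nu],v^i_\xi[p_\nu]:i\in s,\ \xi\in e_{\nu,i}\}
\]
are pairwise disjoint and have the same size $n$.
\item For $i\in s$ and $\xi\in e_{\nu,i}$, let the \emph{code} of
$\langle i,\xi\rangle$ in $p_\nu$ be $\langle i,l,l',t\rangle$, where
$u^i_\xi[p_\nu]=a_\nu(l)$, $v^i_\xi[p_\nu]=a_\nu(l')$ and
$t=p_\nu(i)(\xi)$. The set $E$ of all codes in $p_\nu$ does not depend on
$\nu$.
\end{enumerate}
We can arrange (2) because, for fixed $i$, the $e_{\nu,i}$ are pairwise
disjoint and $\xi\le u^i_\xi[p_\nu]$. Thus each countable set meets only
countably many $a_\nu$.

If $n=0$, take any $\nu<\mu$. Assume that $n>0$. Apply lemma
\ref{lm:forest} in an extension by $P_{\max s}$ whose generic filter
contains $p_0\restriction\max s$. We obtain a one-to-one function
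$\sigma:E\to n$ with $\sigma(i,l,l',t)\in\{l,l'\}$. Being finite, $\sigma$
is in $V$. As $\sigma$ is one-to-one, there is $g:n\to\omega$ such that
\[
g(\sigma(i,l,l',t))=k_i\quad\text{for all }\langle i,l,l',t\rangle\in E.
\]
The sequence $\langle a_\nu:\nu<\oo\rangle$ is in $V$, where $f$ is
flexible. So there are $\nu<\mu$ satisfying (F1) and (F2).

\smallskip
\noindent{\bf Claim:} \emph{If $i\in s$, $\xi\in e_{\nu,i}$,
$\eta\in e_{\mu,i}$ and $p_\nu(i)(\xi)=p_\mu(i)(\eta)$, then}
\[
k_i\in\bigl\{f(u^i_\xi[p_\nu],u^i_\eta[p_\mu]),\
f(v^i_\xi[p_\nu],v^i_\eta[p_\mu])\bigr\}.
\]

Let $\langle i,l,l',t\rangle$ be the code of $\langle i,\xi\rangle$ in
$p_\nu$, and let $\langle i,m,m',t\rangle$ be the code of
$\langle i,\eta\rangle$ in $p_\mu$. The two colours in question are
\[
f(a_\nu(l),a_\mu(m))\quad\text{and}\quad f(a_\nu(l'),a_\mu(m')).
\]
If the two codes are equal, then by (F1) these colours are $g(l)$ and
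$g(l')$, and one of them is $k_i$.

Otherwise, by (3), $\langle i,m,m',t\rangle$ is the code in $p_\nu$ of
some $\langle i,\zeta\rangle$ with $\zeta\ne\xi$. Different pairs of a
matching are disjoint, so $l\ne m$ and $l'\ne m'$. By (F2) the two colours
are
\[
f(u^i_\xi[p_\nu],u^i_\zeta[p_\nu])\quad\text{and}\quad
f(v^i_\xi[p_\nu],v^i_\zeta[p_\nu]).
\]
Since $p_\nu(i)(\xi)=t=p_\nu(i)(\zeta)$, one of them is $k_i$ by
\eqref{eq:Q}. This proves the claim.

\smallskip
Define $r$ on $\supp p_\nu\cup\supp p_\mu$ by
$r(i)=p_\nu(i)\cup p_\mu(i)$, reading a missing coordinate as empty. We
show by induction on $i\le\gamma$ that $r\restriction i$ is a common
extension of $p_\nu\restriction i$ and $p_\mu\restriction i$. Only the
step from $i$ to $i+1$ for $i\in s$ needs an argument. By (1), $r(i)$ is a
function. The condition $r\restriction i$ forces all the values decided by
$p_\nu\restriction i$ or by $p_\mu\restriction i$. So it forces
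\eqref{eq:Q} for two indices which are both in $\dom p_\nu(i)$ or both in
$\dom p_\mu(i)$. For the remaining pairs of indices it forces \eqref{eq:Q}
by the claim. Hence $p_\nu$ and $p_\mu$ are compatible.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:pos}]
We construct an iteration $P_{\oot}$ as in lemma \ref{lm:ccc}. By that
lemma every initial segment is c.c.c., so the part of the sequence which
has already been chosen remains layered. The determined conditions of an
initial segment form a dense set of size at most $\oot$.

Since $2^{\oo}=\oot$, the usual bookkeeping gives pairs
$\langle\dot\hcal_i,k_i\rangle$, $i<\oot$, where $\dot\hcal_i$ is a
$P_i$-name for a subset of $[\oo]^{<\omega}$, with the following property:
for every $j<\oot$, every nice $P_j$-name $\dot\hcal$ for such a subset,
and every $k<\omega$, there is $i\ge j$ with
$\langle\dot\hcal_i,k_i\rangle=\langle\dot\hcal,k\rangle$.

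In $V^{P_i}$ choose $\langle M_i,C_i\rangle$ by lemma \ref{lm:ext}. Apply
the lemma to $\hcal_i$ if this is a c.c.c.\ family, and to
$[\oo]^{<\omega}$ otherwise. Let $\pcal$ be the set of determined
conditions of $P_{\oot}$.

Work in $V^{\pcal}$. Assume on the contrary that there are a c.c.c.\ poset
$R$, a condition $r\in R$, an $R$-name $\dot X$ and $k<\omega$ such that
\[
r\force\dot X\in[\oo]^{\oo}\ \land\ k\notin f''[\dot X]^2.
\]
Put
\[
\hcal=\{a\in[\oo]^{<\omega}:r'\force a\subset\dot X
\text{ for some }r'\le r\}.
\]
This family is uncountable and closed under subsets. Since $R$ is c.c.c.,
$\hcal$ is a c.c.c.\ family. No member of $\hcal$ contains a pair of
colour $k$.

As $|\hcal|=\oo$, the family $\hcal$ belongs to some intermediate model.
So there is $i<\oot$ with $\hcal_i=\hcal$ and $k_i=k$. An uncountable
subfamily of $\hcal$ in $V^{P_i}$ is still uncountable in $V^{\pcal}$, so
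$\hcal$ is a c.c.c.\ family in $V^{P_i}$ too. Thus
$\{u^i_\xi,v^i_\xi\}\in\hcal$ for all $\xi<\oo$.

The generic function added at stage $i$ is constant on an uncountable set
$Z$. Since $\hcal$ is a c.c.c.\ family in $V^{\pcal}$, there are distinct
$\xi,\eta\in Z$ such that
$\{u^i_\xi,v^i_\xi,u^i_\eta,v^i_\eta\}\in\hcal$. By \eqref{eq:Q} this set
contains a pair of colour $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:ma}]
Take $f$ from lemma \ref{lm:ch}, $\pcal$ from theorem \ref{tm:pos} and
$\qcal$ from theorem \ref{tm:neg}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:indep}]
Start with a model of GCH and a regular $\kappa\ge\oot$, and let $f$ and
$\pcal$ be as in theorem \ref{tm:ma}. In $V^{\pcal}$ we have
$\kappa^{<\kappa}=\kappa$, so some c.c.c.\ poset forces MA $+$
$2^\omega=\kappa$. In the resulting model $f$ still establishes
$\oo\nar[\oo]^2_\omega$. Hence $\min\{f,2\}$ establishes
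$\oo\nar[\oo]^2_3$, and it has no rainbow triangle.

On the other hand, PFA implies MA $+$ $2^\omega=\oot$, and by theorem
\ref{tm:pfa} it gives the positive answer.
\end{proof}

In the model of MA just obtained, every finite set of size at least two
has a cut with only one $f$-colour. So there the conclusion of theorem
\ref{tm:cut} fails already for $m=1$, and that of corollary \ref{cor:conn}
fails for every $k\ge2$.

\end{document}
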